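# Loop rotation and D-modules via Cartan's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Zvi and Nadler recover the finite Hecke category, and more generally the categorical Langlands parameters of a real group, from circle-equivariant coherent sheaves on stacks of Steinberg type. We give a short proof by explicit homological algebra. It uses no derived loop spaces, no Hochschild–Kostant–Rosenberg theorem and no ind-coherent sheaves. We also show that an auxiliary finiteness condition in the original statement must be dropped.

## 1. Introduction

We work over $\mathbb C$, with dg categories. For a stack $X$, the unipotent loop space $\mathcal L^uX=\mathrm{Map}(B\mathbb G_a,X)$ classifies a point $x$ together with a homomorphism $\mathbb G_a\to\mathrm{Aut}(x)$. The stacks in the theorem are ordinary formal stacks, so we evaluate $\mathcal L^uX$ on ordinary algebras only. As in [BN13], $\mathrm{Coh}$ denotes bounded complexes with coherent cohomology, and it contains the structure sheaf of a formal stack.

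The group $\mathbb S=B\mathbb G_a\rtimes\mathbb G_m$ acts on $\mathcal L^uX$, and the generator $u\in \mathrm H^2(BS^1)$ acts on equivariant sheaves. The subscript $loc$ means that $u$ is inverted: we take the Verdier quotient by the thick subcategory generated by the cones of $u$. The quotients below turn out to be idempotent complete.

Let $G\supset B\supset T$ be a connected reductive group, a Borel subgroup and a maximal torus. Let $G^u$ be the formal neighbourhood of the unipotent elements. Fix an involution $\eta$ of $G$ and an element $\alpha\in T$, with formal neighbourhood $\widehat T_\alpha$. Put
$$St^u=\{(g,B_1,B_2): g\in G^u\cap B_1\cap B_2\},$$
$$La^\eta_\alpha=\{(g,B_1): g\eta(g)\in B_1,\ [g\eta(g)]\in\widehat T_\alpha\}.$$
Here the $B_i$ are Borel subgroups and brackets denote the image in the Cartan quotient. The group $G$ acts on the first by conjugation and on the second by twisted conjugation. On the quotients, $\mathbb S$ rotates and rescales the unipotent part of the monodromy $g$, respectively $g\eta(g)$; see §7.

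Let $G_\alpha$ be the centralizer of $\alpha$ and $B_\alpha=B\cap G_\alpha$. Let $\Sigma$ be the set of twisted conjugacy classes of solutions of $\sigma\eta(\sigma)=\alpha$, and let $K_\sigma\subset G_\alpha$ be the fixed group of $\mathrm{Ad}_\sigma\circ\eta$.

**Theorem A.** *There are canonical equivalences*
$$\mathrm{Coh}(St^u/G)^{\mathbb S}_{loc}\simeq\mathcal D_{coh}(B\backslash G/B),$$
$$\mathrm{Coh}(La^\eta_\alpha/G)^{\mathbb S}_{loc}\simeq\bigoplus_{\sigma\in\Sigma}\mathcal D_{coh}(K_\sigma\backslash G_\alpha/B_\alpha).$$

Both are cases of one statement.

**Theorem B.** *Let a linear algebraic group $H$ act with finitely many orbits on a smooth affine variety $Y$, possibly disconnected, and let $X=Y/H$. There is a canonical equivalence $\mathrm{Coh}(\mathcal L^uX)^{\mathbb S}_{loc}\simeq\mathcal D_{coh}(X)$.*

### A correction to the statement

Theorem A consists of the two main results of Ben-Zvi and Nadler [BN13, Theorems 1.4 and 1.11], with one change. They restrict the left sides to the subcategory $\mathrm{Coh}_{[X]}$ of objects whose restriction to the constant loops is coherent. Their Remark 1.3 presents this as a convenience.

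If restriction is underived, the condition is vacuous and Theorem A is their statement. If it is derived, as their conventions require, the printed statement is false. We determine exactly what that subcategory gives.

**Proposition C.** *With derived restriction, Theorem B identifies $\mathrm{Coh}_{[X]}(\mathcal L^uX)^{\mathbb S}_{loc}$ with the complexes of $\mathcal D$-modules having $\mathcal O$-coherent cohomology. For $X=B\backslash G/B$ and $G$ not a torus, this category is not equivalent to $\mathcal D_{coh}(X)$.*

### Previous proofs

The argument of [BN13] rests on [BN12]. That paper proves the Hochschild–Kostant–Rosenberg theorem for derived loop spaces, identifies loop rotation with the de Rham differential up to all higher coherences, and extends the result to stacks by descent for formal loop spaces. Preygel [Pr] developed an ind-coherent version.

The best treatment I know is Chen's [Ch]. For every smooth QCA stack, it identifies coherent $\mathcal D$-modules with localized equivariant continuous ind-coherent sheaves on the formal odd tangent bundle. This is more general than Theorem B and has the correct finiteness condition. The passage to unipotent loops and real groups is discussed in [BCHN]. A related duality without the circle action is proved in [AØ] using $A_\infty$-comodules.

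### What is new

The contribution is the proof. With finitely many orbits, the loop space is an ordinary complete intersection, and rotation is generated by one explicit operator $\theta$. The Koszul complex of this complete intersection is Cartan's equivariant de Rham complex, and Cartan's formula $[d,\iota_\xi]=L_\xi$ trivializes $\theta$ on it strictly. This replaces the derived geometry and the coherence theorem. The proof is the chain
$$\mathrm{Coh}(\mathcal L^uX)^{\mathbb S}\simeq\mathsf{Mix}(O)\simeq\mathsf{Mix}(A)\xleftarrow[\sim]{\ \Phi_1\ }\mathsf{Weil}\xrightarrow[\sim]{\ \Phi_2\ }\mathsf{Rees}\xrightarrow{\ u=1\ }\mathcal D_{coh}(X).$$
The resulting functor has the explicit form $M\mapsto\Lambda\mathfrak h^*\otimes M\otimes_{\mathcal O_Y}\mathcal D_Y$. For real groups, one substitution replaces the homotopy fixed point analysis of [BN13, §4]. No result of the papers above is used.

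The ingredients are classical. They are Cartan's calculus [Ca] and the Bernstein–Gelfand–Gelfand correspondence [BGG], in the forms of [GKM] for $\Phi_1$ and of [Ka] and [BD, §7] for $\Phi_2$. Describing $B\mathbb G_a$-actions by Cartier duality is folklore. The dimension count in §4 also appears in [BN13, §3], and the variety $Y_\alpha$ of §7 comes from [ABV].

## 2. Conventions

Let $R=\mathcal O(Y)$. Let $\Omega$, $\Theta$ and $D$ be the differential forms, vector fields and differential operators on $Y$. Let $S=\mathcal O(\mathfrak h)$, with coordinates $x_a$ dual to a basis $e_a$ of $\mathfrak h$.

*Equivariant* means equipped with a rational $H$-action compatible with all other structure. We write $\rho_\xi$ for the derivative of this action, and $v_\xi\in\Theta$ for $\rho_\xi|_R$. A subscript $a$ stands for $e_a$. Brackets of operators are supercommutators.

Modules are bigraded by degree, which governs signs, and by weight. The operators used below have these bidegrees.

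| | $\partial$ | $x_a,\ \tau_i$ | $\Omega^1,\ \delta$ | $i_\xi$ | $u,\ u\Theta$ |
|---|---|---|---|---|---|
| degree | $1$ | $0$ | $-1$ | $1$ | $2$ |
| weight | $0$ | $1$ | $1$ | $-1$ | $-1$ |

We use the standard model of equivariant $\mathcal D$-modules. An *h-complex* is an equivariant, singly graded complex $(L,\partial)$ of right $D$-modules with anticommuting $D$-linear operators $i_\xi$ of degree $-1$, linear in $\xi\in\mathfrak h$, such that
$$[\partial,i_\xi]\,l=\rho_\xi l+l\,v_\xi .$$

**Theorem** (Bernstein–Lunts [BL, §2]; see also [BD, §7]). *The bounded derived category of h-complexes is the bounded equivariant derived category of $\mathcal D$-modules on $Y$, compatibly with forgetting equivariance.*

The comparison is by pullback of complexes, so it is an equivalence of dg categories. Thus $\mathcal D_{coh}(X)$ consists of the h-complexes whose total cohomology is finitely generated over $D$.

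## 3. Equivariant sheaves are mixed modules

Let
$$Z=\{(\xi,y)\in\mathfrak h\times Y: v_\xi(y)=0\},\qquad O=\mathcal O(Z).$$
Fix a faithful representation of $H$. Let $I\subset O$ be generated by the non-leading coefficients of the characteristic polynomial of $\xi$. These are invariants of positive weight. Let $\widehat Z$ be the $I$-adic completion of $Z$.

Over a $\mathbb C$-algebra $C$, the homomorphisms $\mathbb G_a\to H$ are the maps $t\mapsto e^{t\xi}$ with $\xi\in\mathfrak h\otimes C$ nilpotent. The matrix $\xi$ is nilpotent exactly when the above coefficients are. The homomorphism fixes $y$ exactly when $v_\xi(y)=0$. Hence
$$\mathcal L^uX=\widehat Z/H .$$
The group $\mathbb G_m$ rescales $\xi$, and $B\mathbb G_a$ acts by sending $t$ to the automorphism $e^{t\xi}$ of the point $(\xi,y)$. On an equivariant module this automorphism has infinitesimal generator
$$\theta=\sum_a x_a\rho_a .$$
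The operator $\theta$ kills $S$ because $[\xi,\xi]=0$, and it kills $O$ by the definition of $Z$. So it is a natural weight one endomorphism of every equivariant graded $O$-module.

A *mixed $O$-module* is an equivariant complex $(M,\partial)$ of graded $O$-modules with an $O$-linear operator $\delta$ satisfying
$$\delta^2=0,\qquad[\partial,\delta]=\theta. \tag{1}$$
Let $\mathsf{Mix}(O)$ be the derived category of those with finitely generated total cohomology. For a mixed module $M$, put $M[\epsilon]=\mathbb C[\epsilon]\otimes M$. Here $\epsilon$ has the bidegree of $\delta$, $\epsilon^2=\partial\epsilon=0$, and $\delta$ is replaced by $\delta+\epsilon$.

**Lemma 1.** *There is an equivalence $\mathrm{Coh}(\mathcal L^uX)^{\mathbb S}\simeq\mathsf{Mix}(O)$. The cone of $u$ on $M$ is $M[\epsilon]$, up to a shift of bidegree.*

*Proof.* By definition the left side is $\lim_{[n]\in\Delta}\mathrm{Coh}(\widehat Z/\Gamma_n)$, where $\Gamma_n=H\times(\mathbb G_a^n\rtimes\mathbb G_m)$.

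*Removing the completion.* Define $\widehat\Gamma_n$ by replacing $\mathbb G_a$ with its formal group. For nilpotent $t$, the element $e^{t\xi}$ is defined for every $\xi$. So we have cosimplicial pullback functors
$$\mathrm{Coh}(\widehat Z/\Gamma_n)\longrightarrow\mathrm{Coh}(\widehat Z/\widehat\Gamma_n)\longleftarrow\mathrm{Coh}(Z/\widehat\Gamma_n),$$
where coherence is tested on $\widehat Z$ or $Z$. We claim that both are fully faithful, and are equivalences for $n=0$. They then induce equivalences of limits, since every component of an object of a limit is pulled back from its zeroth component.

A representation of $\widehat{\mathbb G}_a$ is a $\mathbb C[\tau]$-module. Complexes of $\mathbb G_a$-representations form the full subcategory with $\tau$-torsion cohomology, over any base. This proves the claim for the first functor.

For the second, a coherent complex $M$ has cohomology in weights bounded below. Thus $M\to M\otimes^L_OO/I^m$ is a quasi-isomorphism in any given weight for large $m$. Hence $M=\lim_m M\otimes_O^LO/I^m$ as a graded object, which gives full faithfulness. For $n=0$, a coherent sheaf on $\widehat Z/\Gamma_0$ is a compatible system of finitely generated equivariant graded $O/I^m$-modules. It stabilizes in each weight, and its weightwise limit is finitely generated by graded Nakayama. So it lies in the image. Such sheaves generate, which proves the claim.

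*Computing the limit.* Let $\mathcal C$ be the derived category of equivariant graded $O$-modules. It is linear over the graded ring $\mathbb C[\tau_0]$ through $\tau_0=\theta$. Complexes on $Z/\widehat\Gamma_n$ are modules in $\mathcal C$ over the $\mathbb C[\tau_0]$-algebra $Q_n=\mathbb C[\tau_0,\dots,\tau_n]$.

Pullback along the action sets $\tau_1=\tau_0$. Pullback along an addition sets $\tau_i=\tau_{i+1}$, and along the projection it sets $\tau_n=0$. Pullback along a degeneracy forgets a variable. The diagram is therefore restriction of scalars along the bar resolution $Q_\bullet$ of the $\mathbb C[\tau_0]$-algebra $\mathbb C$.

A $Q$-module structure on an object $M$ is an algebra map $Q\to\mathrm{End}(M)$. Applying this in $\mathcal C$ and in its arrow category shows that $Q\mapsto\mathrm{Mod}_Q(\mathcal C)$ turns geometric realizations into limits (cf. [Lu, §4.8.5]). Our limit is therefore the coherent part of $\mathrm{Mod}_Q(\mathcal C)$, for
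$$Q=\bigl(\mathbb C[\tau_0,\delta],\ \delta^2=0,\ \partial\delta=\tau_0\bigr)\simeq\mathbb C\simeq|Q_\bullet| .$$
Since $Q$ is finite free over $\mathbb C[\tau_0]$, its modules are computed by strict dg modules. These are the mixed modules.

*The cone of $u$.* Let $\pi:\mathcal L^uX/\mathbb G_m\to\mathcal L^uX/\mathbb S$. By the Gysin triangle for this $B\mathbb G_a$-bundle, the cone of $u$ on $M$ is a shift of $\pi_*\pi^*M$. The functor $\pi^*$ forgets $\delta$, so $\pi_*\pi^*M=\mathrm{Hom}_{\mathbb C[\tau_0]}(Q,M)$. This is a shift of $Q\otimes_{\mathbb C[\tau_0]}M$, which is $M[\epsilon]$ with $\epsilon=\delta\otimes1-1\otimes\delta$. ∎

## 4. Cartan's formula

Over an orbit of dimension $r$, the scheme $Z$ is a vector bundle of rank $\dim\mathfrak h-r$. There are finitely many orbits, so $\dim Z=\dim\mathfrak h$. Thus $Z$ has the expected codimension in $\mathfrak h\times Y$, and the Koszul complex
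$$A=S\otimes\Omega,\qquad\partial=\sum_a x_a\,\iota_{v_a},$$
resolves $O$. Cartan's formula says that $[\partial,d]=\theta$ on $A$, where $d$ is the $S$-linear de Rham differential.

A *mixed $A$-module* is an equivariant bigraded dg $A$-module with an operator $\delta$ satisfying (1) and $[\delta,f]=df$ for $f\in A$. Define $\mathsf{Mix}(A)$ as before. The map $A\to O$ kills $dA$, so every mixed $O$-module is a mixed $A$-module.

**Lemma 2.** *Restriction is an equivalence $\mathsf{Mix}(O)\simeq\mathsf{Mix}(A)$.*

*Proof.* Its left adjoint on complexes is $O\otimes_A-$. The free mixed $A$-module on a complex $V$ of graded $H$-representations is $A\otimes(V\oplus\delta V)$. The bar construction gives a functorial resolution $M'\to M$ by such free modules.

As a dg $A$-module, $M'$ has an exhaustive increasing filtration with quotients of the form $A\otimes V$. Hence $M'\to O\otimes_AM'$ is a quasi-isomorphism. If $M$ is a mixed $O$-module, it follows that $O\otimes_AM'\to M$ is one too. So $M\mapsto O\otimes_AM'$ is inverse to restriction. ∎

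## 5. The BGG correspondence, twice

Let $\mathfrak s$ be Cartan's Lie superalgebra. It is spanned by $\delta$ and the $\rho_\xi,i_\xi$ for $\xi\in\mathfrak h$, with nonzero brackets
$$[\rho_\xi,\rho_\zeta]=\rho_{[\xi,\zeta]},\qquad[\rho_\xi,i_\zeta]=i_{[\xi,\zeta]},\qquad[\delta,i_\xi]=\rho_\xi .$$
It acts on $\Omega$ by $d$, Lie derivatives and contractions. Put $\mathcal U=\Omega\rtimes \mathrm U(\mathfrak s)$. On an equivariant $\mathcal U$-module we require $\rho$ to be the derivative of the $H$-action.

A *Weil complex* is an equivariant bigraded $\mathcal U$-module $W$ with a differential $\partial$ supercommuting with $\mathcal U$.

Let $\widetilde D=\bigoplus_n u^nD_{\le n}$. A *Rees complex* is a bigraded complex $N$ defined like an h-complex, with $\widetilde D$ in place of $D$ and with the relation
$$[\partial,i_\xi]\,n=u\rho_\xi n+n\,(uv_\xi). \tag{2}$$
Let $\mathsf{Rees}$ be the derived category of those with total cohomology finitely generated over $\widetilde D$. The *sheared degree* is degree plus twice the weight. It is $0$ on $\widetilde D$ and $-1$ on $i_\xi$.

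The *level* is degree plus weight. Thus $\mathcal U$ has level $0$, while $\partial$, $x_a$, $u$ and $u\Theta$ have level $1$. In this section **all complexes have level bounded below**. This does not change $\mathsf{Mix}(A)$ or $\mathsf{Rees}$, because of functorial truncations:

- For a mixed module, take the subobject of weights $\ge-m$ and truncate it below in degree.
- For a Rees complex, take the subobject of weights $\le m$ and truncate it below in sheared degree.

Let $\mathsf{Weil}$ be the derived category of Weil complexes with level bounded below and total cohomology finitely generated over $R$.

For $s=1,2$ define $\Phi_sW=(W\otimes_RP_s,\ \partial+\kappa_s)$, where
$$P_1=S\otimes R,\qquad\kappa_1(w\otimes p)=\sum_a i_aw\otimes x_ap,$$
$$P_2=\widetilde D,\qquad\kappa_2(w\otimes p)=\delta w\otimes up+\sum_j dy_j\,w\otimes u\partial_{y_j}p .$$
The $y_j$ are étale coordinates, and the sum does not depend on them.

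We have $\kappa_1^2=0$, $[\kappa_1,\omega]=\sum x_a\iota_{v_a}\omega$ for $\omega\in\Omega$, and $[\kappa_1,\delta]=\theta$. So $\Phi_1W$ is a mixed $A$-module.

The relation $[\delta,f]=df$ makes $\kappa_2$ well defined on the tensor product over $R$. The relations $\delta^2=[\delta,dy_j]=0$ give $\kappa_2^2=0$. Moreover
$$[\kappa_2,i_\xi](w\otimes p)=\rho_\xi w\otimes up+w\otimes uv_\xi p=u\rho_\xi(w\otimes p)+w\otimes p\,uv_\xi ,$$
which is (2). So $\Phi_2W$ is a Rees complex.

**Lemma 3.** *The functors $\Phi_1:\mathsf{Weil}\to\mathsf{Mix}(A)$ and $\Phi_2:\mathsf{Weil}\to\mathsf{Rees}$ are equivalences.*

*Proof.* We treat both at once, using the following subalgebras $\mathcal U_s,E_s\subset\mathcal U$ and projective $R$-modules $V_s$.

| $s$ | generators of $\mathcal U_s$ | $E_s$ | $V_s$ |
|---|---|---|---|
| $1$ | $\Omega,\ \delta,\ \rho_\xi$ | $R\otimes\Lambda(i_a)$ | $R\otimes\mathfrak h^*$ |
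| $2$ | $R,\ i_\xi,\ \rho_\xi$ | $\Omega\oplus\Omega\delta$ | $uR\oplus u\Theta$ |

By Poincaré–Birkhoff–Witt, $\mathcal U=\mathcal U_s\otimes_RE_s$. Drop the index $s$ from $\Phi,\kappa,P,E,V$, and grade $P=\bigoplus P^p$ and $E=\bigoplus E^q$ by the absolute value of the weight. For $s=1$,
$$P=\mathrm{Sym}_RV,\qquad E=\Lambda_RV^*,\qquad\kappa=\text{the canonical element of }V^*\otimes_R V. \tag{3}$$
For $s=2$, (3) holds on associated graded objects when $P$ is filtered by powers of $u$ and $E$ by $\Omega\subset E$. These filtrations are finite on each $P^p$ and $E^q$.

*The right adjoint.* First ignore differentials. A morphism $\Phi W\to M$ is then the same as an equivariant $\mathcal U_s$-map $W\to M$. So $\Phi$ has the right adjoint
$$\Psi M=\mathrm{Hom}_{\mathcal U_s}(\mathcal U,M)=\mathrm{Hom}_R(E,M),$$
with counit $\varepsilon:\Phi\Psi M\to M$.

The operators $\partial$ on $M$ and $\kappa$ on $\Phi\Psi M$ satisfy the same commutation relations with the remaining structure. Hence $\partial\varepsilon-\varepsilon\kappa$ is an odd morphism. Let $\partial'$ be the adjoint endomorphism of $\Psi M$, so that
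$$\varepsilon\,(\partial'\otimes1+\kappa)=\partial\,\varepsilon .$$
Applying this twice gives $\varepsilon(\partial'^2\otimes1)=0$, hence $\partial'^2=0$. With the differential $\partial'$, the same identity makes $\Psi$ right adjoint to $\Phi$ on complexes. Explicitly, write $\kappa=\sum c_k\otimes p_k$ with $c_k\in E^1$ and $p_k\in P^1$. Then, up to Koszul signs,
$$(\partial'\varphi)(c)=\partial\varphi(c)-\sum_k\varphi(c_kc)\,p_k .$$

*Exactness.* Filtering by $q$ shows that $\Psi$ preserves quasi-isomorphisms. Filtering by $p$ shows the same for $\Phi$, since that filtration is finite in each level.

*Unit and counit.* Decompose
$$\Psi\Phi W=\bigoplus\mathrm{Hom}_R(E^q,W\otimes_RP^p),\qquad\Phi\Psi M=\bigoplus\mathrm{Hom}_R(E^q,M)\otimes_RP^p$$
according to $n=p+q$. In the first complex the differential preserves or raises $n$. This gives a decreasing filtration, finite in each level. In the second it preserves or lowers $n$, which gives an exhaustive increasing filtration.

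By (3), the $n$th graded piece is the tensor product over $R$ of $W$, respectively $M$, with the Koszul complex
$$\bigoplus_{p+q=n}\Lambda^qV\otimes_R\mathrm{Sym}^pV .$$
For $s=2$ this holds after a further finite filtration. The Koszul complex is contractible over $R$ for $n>0$. On the pieces with $n=0$, the unit and counit induce the identity. So both are quasi-isomorphisms.

*Finiteness.* Only the actions of $E$ and $P$ matter here, so forget the other structure. The ring $P$ is noetherian of finite global dimension. For $s=2$ this follows from the filtration by order, whose associated graded ring is $\mathrm{Sym}_RV$.

Suppose $\mathrm H^*(W)$ is finitely generated over $R$. Truncating by level and filtering by powers of $E^{>0}$ builds $W$ from finitely many finitely generated $R$-modules killed by $E^{>0}$. On these $\kappa=0$, so $\mathrm H^*(\Phi W)$ is finitely generated over $P$.

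Conversely, if $\mathrm H^*(M)$ is finitely generated over $P$, then $M$ lies in the thick subcategory generated by the shifts of $P$. Since $\Psi P=\Psi\Phi R\simeq R$, the cohomology of $\Psi M$ is finitely generated over $R$. ∎

## 6. Inverting $u$: proof of Theorem B

Define $W[\epsilon]$ for Weil complexes just as for mixed modules. Then $\Phi_1(W[\epsilon])=(\Phi_1W)[\epsilon]$. The complex $\Phi_2(W[\epsilon])$ has differential $\partial+\kappa_2+\epsilon u$, so it is a shifted cone of multiplication by $u$ on $\Phi_2W$. Lemmas 1–3 therefore give
$$\mathrm{Coh}(\mathcal L^uX)^{\mathbb S}_{loc}\simeq\mathsf{Rees}/\mathcal T,$$
where $\mathcal T$ is the thick subcategory generated by the cones of multiplication by $u$.

Let $jN=N/(u-1)N$, graded by sheared degree. This is an exact functor from Rees complexes to h-complexes, and it kills $\mathcal T$. We show that $\mathsf{Rees}/\mathcal T\to\mathcal D_{coh}(X)$ is an equivalence.

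*It is conservative.* If $jN\simeq0$, a power of $u$ kills $\mathrm H^*(N)$. By truncation, $N$ is a finite iterated extension of modules killed by $u$. Each of these is a summand of its own cone of $u$, so $N\in\mathcal T$.

*Finite models.* Consider a bounded h-complex with finitely generated cohomology. Any finitely generated subobject lies in a finitely generated quasi-isomorphic one. To see this, descend through the degrees. In degree $n$, adjoin cocycles generating $\mathrm H^n$, and primitives of generators of the kernel on $\mathrm H^{n+1}$. Finitely many elements suffice because $D$ is noetherian. Closing up under $H$, $D$ and the $i_\xi$ preserves finite generation and changes only degrees $\le n$. The same argument applies to Rees complexes, using the sheared degree.

*It is full and essentially surjective.* Let $N,N'$ be finitely generated Rees complexes. A morphism $jN\to jN'$ is represented by a roof
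$$jN\longrightarrow L\xleftarrow{\ \sim\ }jN'.$$
By truncation and the previous paragraph, we may take $L$ finitely generated. The roof amounts to maps $N\to L[u^{\pm1}]\leftarrow N'$.

Choose a finitely generated Rees subcomplex $\widetilde L\subset L[u^{\pm1}]$ containing both images and a set of generators of $L$. Then $j\widetilde L=L$, and $N'\to\widetilde L$ has its cone in $\mathcal T$. So the roof lifts. The same construction without $N$ and $N'$ proves essential surjectivity.

*It is faithful.* Suppose $jf=0$, and let $g$ be the map from the target of $f$ to its cone. Then $jg$ has a left inverse, which equals $jh$ for some $h$ by fullness. By conservativity $hg$ is invertible. Since $gf=0$, we get $f=0$.

The equivalence is $j\Phi_2\Psi_1$. It involves no choice beyond the action of $H$ on $Y$. ∎

## 7. Proof of Theorem A

**The Steinberg stack.** Over a $\mathbb C$-algebra $C$, the points of $G^u$ are the elements $e^\xi$ with $\xi$ nilpotent. If $e^\xi$ lies in a closed subgroup, so does $e^{t\xi}$, because a polynomial vanishing at all integers is zero. Hence
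$$St^u/G=\mathcal L^u\bigl((G/B\times G/B)/G\bigr)=\mathcal L^u(B\backslash G/B).$$
Apply Theorem B with $Y=G$ and $H=B\times B$. There are finitely many orbits by the Bruhat decomposition.

**Langlands parameters.** Work in $G^+=G\rtimes\mathbb Z/2$, with $\eta$ denoting the generator, and put $y=g\eta$. Then $y^2=g\eta(g)$ and twisted conjugation becomes conjugation, so
$$La^\eta_\alpha/G=\{y\in G\eta:\ y^2\in B,\ [y^2]\in\widehat T_\alpha\}/B .$$

Take a $C$-point, and write $y^2=tn$ with $t\in\widehat T_\alpha(C)$ and $n$ in the unipotent radical of $B$. If $\beta$ is a positive root with $\beta(\alpha)\ne1$, then $\beta(t)-1$ is a unit of $C$. So conjugation by the root subgroup of $\beta$ can remove the $\beta$-coordinate of $n$, while otherwise changing only coordinates of greater height. By induction on height we can conjugate $y^2$ into $B_\alpha$. Then
$$y^2=\alpha e^\xi,\qquad\xi\in\mathfrak b_\alpha\otimes C\ \text{ nilpotent}.$$

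In a faithful representation of $G^+$, the generalized eigenspaces of $\alpha e^\xi$ are the eigenspaces of $\alpha$. So any element of $G^+(C)$ conjugating $\alpha e^\xi$ to $\alpha e^{\xi'}$ centralizes $\alpha$ and carries $\xi$ to $\xi'$. This shows that the remaining symmetry group is $B_\alpha$. It also shows that $\mathrm{Ad}_y\xi=\xi$, since $y$ commutes with $y^2$. The substitution
$$z=y\,e^{-\xi/2}$$
therefore gives
$$La^\eta_\alpha/G=\{(\xi,z):\ \xi\in\mathfrak b_\alpha\text{ nilpotent},\ z^2=\alpha,\ \mathrm{Ad}_z\xi=\xi\}/B_\alpha=\mathcal L^u(Y_\alpha/B_\alpha),$$
where $Y_\alpha=\{z\in G\eta: z^2=\alpha\}$. The loop $e^\xi$ is the unipotent part of $g\eta(g)$, so this identification gives the $\mathbb S$-action described in §1.

The tangent space to the affine scheme $Y_\alpha$ at $z$ is $\{\zeta\in\mathfrak g:\mathrm{Ad}_z\zeta=-\zeta\}$. Such a $\zeta$ lies in $\mathfrak g_\alpha$ and equals $(1-\mathrm{Ad}_z)(\zeta/2)$, so it is tangent to the $G_\alpha$-orbit. Thus $Y_\alpha$ is smooth with open $G_\alpha$-orbits, and
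$$Y_\alpha/B_\alpha=\coprod_{\sigma\in\Sigma}K_\sigma\backslash G_\alpha/B_\alpha ,$$
with $\Sigma$ finite. A Borel subgroup has finitely many orbits on a symmetric variety [Sp], and $G_\alpha$ has finitely many components. So Theorem B applies with $Y=Y_\alpha$ and $H=B_\alpha$. ∎

## 8. Proof of Proposition C

This section is not needed for Theorems A and B. The subcategory $\mathrm{Coh}_{[X]}$ is closed under shifts of bidegree, so its localization is a full subcategory of the localization in Theorem B.

Suppose the derived restriction of $M\in\mathsf{Mix}(O)$ to $Y\subset Z$ is bounded. Then $M$ is perfect near $Y$. The perfect locus is open and $\mathbb G_m$-stable, so $M$ is perfect on all of $Z$. Conversely, perfect complexes have bounded restriction.

Let $M$ be perfect and put $N=\Phi_2\Psi_1M$. The complex $N/uN$ depends only on the underlying graded dg $A$-module of $M$: repeat §5 without $H$, $\rho$ and $\delta$. This construction is exact, and it sends $A=\Phi_1\Omega$ to the Koszul complex $\Omega\otimes_R\mathrm{Sym}\,\Theta\simeq\Omega^{top}$, up to shift. Hence $\mathrm H^*(N/uN)$ is finitely generated over $R$.

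Since $u$ is injective on $N$, the module $\mathrm H^*(N)/u\mathrm H^*(N)$ embeds in $\mathrm H^*(N/uN)$. By graded Nakayama, $\mathrm H^*(N)$ is finitely generated over $R[u]$. So $jN$ has $\mathcal O$-coherent cohomology.

Conversely, let $F$ be a strongly equivariant vector bundle with flat connection $\nabla$. Then $W=\Omega\otimes_RF$ is a Weil complex with $\partial=0$, $\delta=\nabla$ and $i_\xi=\iota_{v_\xi}$. The module $\Phi_1W=A\otimes_RF$ is perfect, and $j\Phi_2W$ is the de Rham resolution of $\Omega^{top}\otimes_RF$, up to shift. These objects generate the complexes with $\mathcal O$-coherent cohomology, which proves the first assertion.

On $B\backslash G/B$ every such $F$ is trivial, because $G/B$ is projective and simply connected and $B$ is connected. The subcategory thus has Grothendieck group of rank one. The Grothendieck group of $\mathcal D_{coh}(B\backslash G/B)$ has rank equal to the order of the Weyl group. ∎

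## References

- [ABV] J. Adams, D. Barbasch, D. Vogan, *The Langlands Classification and Irreducible Characters for Real Reductive Groups*, Progr. Math. 104, Birkhäuser, 1992.
- [AØ] S. Arkhipov, S. Ørsted, *Equivariant sheaves on loop spaces*, arXiv:2008.04794.
- [BCHN] D. Ben-Zvi, H. Chen, D. Helm, D. Nadler, *Between coherent and constructible local Langlands correspondences*, arXiv:2302.00039.
- [BD] A. Beilinson, V. Drinfeld, *Quantization of Hitchin's integrable system and Hecke eigensheaves*, preprint.
- [BGG] I. N. Bernstein, I. M. Gelfand, S. I. Gelfand, *Algebraic bundles over $\mathbb P^n$ and problems of linear algebra*, Funct. Anal. Appl. 12 (1978).
- [BL] J. Bernstein, V. Lunts, *Localization for derived categories of $(\mathfrak g,K)$-modules*, J. Amer. Math. Soc. 8 (1995), 819–856.
- [BN12] D. Ben-Zvi, D. Nadler, *Loop spaces and connections*, J. Topology 5 (2012), 377–430.
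- [BN13] D. Ben-Zvi, D. Nadler, *Loop spaces and representations*, Duke Math. J. 162 (2013). Statements and numbering refer to arXiv:1004.5120.
- [Ca] H. Cartan, *La transgression dans un groupe de Lie et dans un espace fibré principal*, Colloque de topologie, Bruxelles, 1950.
- [Ch] H. Chen, *Categorical cyclic homology and filtered $\mathcal D$-modules on stacks: Koszul duality*, arXiv:2301.06949.
- [GKM] M. Goresky, R. Kottwitz, R. MacPherson, *Equivariant cohomology, Koszul duality, and the localization theorem*, Invent. Math. 131 (1998), 25–83.
- [Ka] M. Kapranov, *On DG-modules over the de Rham complex and the vanishing cycles functor*, Lecture Notes in Math. 1479, Springer, 1991.
- [Lu] J. Lurie, *Higher Algebra*, 2017.
- [Pr] A. Preygel, *Ind-coherent complexes on loop spaces and connections*, Contemp. Math. 643, 2015.
- [Sp] T. A. Springer, *Some results on algebraic groups with involutions*, Adv. Stud. Pure Math. 6 (1985).
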